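# The Exact Price of Truthfulness in Online Resource Allocation

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines how much welfare is lost to incentives in online resource allocation. Agents with private, multi-dimensional valuations arrive adversarially, and a supplier must serve and charge each of them on arrival while bearing a supply cost. For several families of costs, truthful mechanisms are known to match the best online algorithms, but these results were obtained by solving the online problem explicitly. We give general black-box reductions instead.

First, suppose that the value of each outcome ranges separately over an interval, as in combinatorial auctions with unrestricted valuations. Then every deterministic online algorithm can be replaced by a posted price mechanism with exactly the same competitive ratio. This holds for every cost function, any number of resources and requests of any size. Second, for arbitrary valuation classes and increasing marginal costs, every $\alpha$-competitive randomized algorithm yields a $4\alpha$-competitive mechanism that is truthful in expectation. Third, the factor 4 is best possible as soon as either hypothesis of the first result, determinism or interval valuations, is dropped.

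## 1 Introduction

We consider a supplier facing a stream of self-interested agents. Each agent has a private value for each of several options, such as bundles of resources. The supplier must choose an option and a payment before seeing the next agent. The objective is social welfare, namely total value less supply cost, and the benchmark is the optimum in hindsight. Typical examples are the sale of computing capacity with load-dependent energy costs and the admission of traffic to a congested network.

Tan, Sun, Leon-Garcia, Wu and Tsang [19] solved this problem for one resource, infinitesimal requests, and zero, linear or strictly convex costs. They showed that a single boundary value problem governs both the best posted prices and the best online algorithm. In their setting, therefore, truthfulness costs nothing.

Their argument depends on knowing the worst-case instances. With many interacting resources, large requests or irregular costs, these are rarely known. Some recent online algorithms also come from minimax arguments [13] rather than from prices. This leads to the question that we address: *for a general online allocation problem, how does the best truthful mechanism compare with the best algorithm?*

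### 1.1 Related Results

In the adversarial model, truthful mechanisms have mostly been designed one problem at a time. Bartal, Gonen and Nisan [4] treated multi-unit combinatorial auctions, and Blum et al. [6] introduced production costs. Huang and Kim [12] proved that posted prices match all online algorithms for separable convex costs and infinitesimal demands. Later work added capacities and bounded values [19], non-separable costs with increasing gradients [15], and small inventories of one item [14]. Sang, Sun and Tan [16] recently described the space of optimal pricing rules for a class of separable convex costs.

The closest general reduction in this model is due to Awerbuch, Azar and Meyerson [1]. It concerns requests with a single private value and "nice" algorithms, whose later decisions ignore the values of accepted requests. It turns ratio $\alpha$ into ratio $O(\alpha+\log\mu)$ for profit, where $\mu$ is the spread of the values. Feldman, Fiat and Roytman [9] compared posted prices with online algorithms for makespan minimization, and found an exponential gap on unrelated machines.

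More is known when valuations are drawn independently from known distributions. Banihashem et al. [3] showed that every prophet inequality can be implemented by posted prices, answering a question of Dütting et al. [8]. Offline, there are black-box reductions for Bayesian incentive compatibility [5, 11], whereas efficient black-box reductions that preserve worst-case guarantees do not exist in general [7]. We know of no earlier reduction that applies to arbitrary online algorithms with multi-dimensional agents and no prior.

### 1.2 Our Contributions and Techniques

We find the smallest $c$ such that, in every setup with increasing marginal costs, an $\alpha$-competitive algorithm yields a $c\alpha$-competitive mechanism that is truthful in expectation.

| | Deterministic algorithm | Randomized algorithm |
|---|---|---|
| Interval valuations | **1** | **4** |
| Arbitrary valuation classes | **4** | **4** |

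The entry 1 is attained by deterministic posted prices, with no assumption on the cost (Theorem 1). These prices are attached to options, that is, to bundles rather than single items. The other entries combine one mechanism (Theorem 2) with a matching lower bound (Theorem 3). For convex costs and small requests, posted prices match randomized algorithms as well, in any dimension (Corollary 1).

Both reductions run the algorithm on a surrogate input. The first lowers a hypothetical valuation wherever the algorithm chooses to allocate, and posts the valuation at which this descent stops. The witnesses collected along the way resemble the primitive sets of Scarf [17], although no fixed point theorem is needed.

The second reduction tosses a coin for each agent. It either observes her valuation or sells her the right to choose her own surrogate. Selling surrogates is an idea from Bayesian reductions [5, 11]. We combine it with random sampling [10] and with a surplus-halving step familiar from smoothness arguments [18].

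## 2 Problem Setup

### 2.1 The Model

Agents $t=1,2,\dots$ arrive in order. Agent $t$ comes with a public *request*, which specifies a finite set $X_t$ of options and a nonempty class $D_t$ of valuations $v:X_t\to\mathbb R_{\ge0}$. The set $X_t$ contains a null option $0$, and $v(0)=0$. A request may carry further public information. The agent's valuation $v_t\in D_t$ is private, and her utility is her value minus her payment.

A *setup* consists of a prefix-closed family of finite request sequences and, for each such sequence, a supply cost
$$f:X_1\times\dots\times X_n\to\mathbb R\cup\{+\infty\},\qquad f(0,\dots,0)=0 .$$
Infinite cost expresses infeasibility. An *arrival instance* is a request sequence from the family together with valuations $v=(v_1,\dots,v_n)$. We write
$$W(v,x)=\sum_{t=1}^n v_t(x_t)-f(x),\qquad \mathrm{OPT}(v)=\max_x W(v,x),$$
and use the same formulas for real-valued functions $v_t$ outside $D_t$.

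### 2.2 Assumptions

Theorem 1 uses only the first assumption below, and Theorem 2 only the second.

**Assumption 1 (Interval Valuations).** Each class has the form
$$D_t=\{v:\ \underline v_x\le v(x)\le\bar v_x\text{ for all }x\in X_t\}.$$
The bounds may depend on the request, $\bar v_x=\infty$ is allowed, and $\underline v_0=\bar v_0=0$.

**Assumption 2 (Increasing Marginal Costs).** The cost can be written as $f(x)=\sum_t c_t(x_t\mid x_1,\dots,x_{t-1})$. Here $c_t$ takes values in $[0,\infty]$, is determined by the first $t$ requests, and vanishes when $x_t=0$. It does not increase when an earlier option is replaced by $0$.

Assumption 2 covers all downward-closed feasibility constraints, separable increasing convex costs with or without capacities, and the increasing costs with monotone gradients of [2, 15].

**Remark 1.** In combinatorial auctions with production costs [6, 12], $X_t$ is the set of all bundles and the valuations are unrestricted. Both assumptions hold, and the request reveals nothing about the agent. The models of [19], including the one with multiple time slots, satisfy both assumptions when resource requirements are public. Private requirements from a finite set can be encoded in the class $D_t$, and Assumption 2 still holds.

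### 2.3 Definitions

(**Competitive Ratio**) An online algorithm chooses $x_t$ from the first $t$ requests and valuations. For $\alpha\ge1$ and $\beta\ge0$, it is *$(\alpha,\beta)$-competitive* if
$$\mathbb E\,W(v,x)\ge \mathrm{OPT}(v)/\alpha-\beta$$
on every fixed arrival instance. It is *$\alpha$-competitive* if this holds with $\beta=0$.

(**Incentive Compatibility**) An online mechanism also charges each agent on arrival. It is *truthful in expectation* if, for all requests and all reports of the other agents, reporting $v_t$ maximizes the expected utility of agent $t$ and makes it nonnegative. The expectation is over all of the mechanism's randomness, including that of earlier rounds. It is *universally truthful* if the same holds for every realization of that randomness.

(**Posted Prices**) A posted price mechanism offers each agent some non-null options at nonnegative prices. The offer depends only on the requests so far and on earlier purchases. The agent buys an option of maximum utility or leaves. As in [19], she buys when she is indifferent between buying and leaving, and all other ties are broken arbitrarily. Such a mechanism is truthful.

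## 3 Online Mechanism Design

### 3.1 Design Principles

Let Assumption 1 hold. A *menu* for agent $t$ is a set $Y\subseteq X_t$ together with a function $\pi:X_t\to[0,\infty]$ such that $\pi(0)=0$ and
$$\pi(x)=\bar v_x\ \text{ for every }x\notin Y,\qquad \pi(x)=\underline v_x\ \text{ for some }x\in Y. \tag{1}$$
To post the menu is to offer each $x\in Y\setminus\{0\}$ at price $\pi(x)$.

Suppose that $(Y_t,\pi_t)$ is posted. By the second condition in (1) and the tie rule, the agent's choice $x_t$ lies in $Y_t$. Her utility $u_t=v_t(x_t)-\pi_t(x_t)$ satisfies
$$u_t\ge0,\qquad v_t(x)\le\pi_t(x)+u_t\quad\text{for all }x\in X_t. \tag{2}$$
The last inequality holds on $Y_t$ because her choice is optimal, and outside $Y_t$ by the first condition in (1).

The next proposition says that it suffices to be competitive against agents whose valuations equal the prices. It uses the standard division of welfare into utility and profit.

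**Proposition 1.** *Suppose that the posted menus $\pi=(\pi_1,\dots,\pi_n)$ are finite and that the purchases $x$ satisfy $W(\pi,x)\ge\mathrm{OPT}(\pi)/\alpha-\beta$. Then $W(v,x)\ge\mathrm{OPT}(v)/\alpha-\beta$.*

*Proof.* We have $W(v,x)=W(\pi,x)+\sum_tu_t$, while (2) gives $\mathrm{OPT}(v)\le\mathrm{OPT}(\pi)+\sum_tu_t$. The claim follows because $\alpha\ge1$ and $u_t\ge0$. ∎

### 3.2 Posted Price Mechanism

Let $A$ be a deterministic algorithm, let the intervals be bounded, and fix $\varepsilon>0$. The mechanism feeds $A$ the true requests together with surrogate valuations $w_1,w_2,\dots$. In round $t$, let $A(w)$ be the option that $A$ would choose if $w_1,\dots,w_{t-1}$ were followed by $w$. Put $\varepsilon_t=\varepsilon/(t(t+1))$.

> **Algorithm 1: Posted Price Mechanism $\mathsf{PM}_A$ (round $t$)**
>
> 1. Set $w\leftarrow\bar v$ and $Y_t\leftarrow\emptyset$.
> 2. Query $x\leftarrow A(w)$. Add $x$ to $Y_t$ and store the witness $w^x\leftarrow w$, replacing any earlier witness for $x$.
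> 3. If $w(x)>\underline v_x$, set $w(x)\leftarrow\max\{\underline v_x,\,w(x)-\varepsilon_t\}$ and return to Step 2.
> 4. Set $\pi_t\leftarrow w$ and post $(Y_t,\pi_t)$.
> 5. When the agent chooses $x_t$, feed $w_t=w^{x_t}$ to $A$.

**Lemma 1.** *The descent stops after at most $1+\sum_x\lceil(\bar v_x-\underline v_x)/\varepsilon_t\rceil$ queries, and $(Y_t,\pi_t)$ is a menu. Every $x\in Y_t$ satisfies*
$$w^x\in D_t,\qquad A(w^x)=x,\qquad w^x\ge\pi_t,\qquad w^x(x)\le\pi_t(x)+\varepsilon_t. \tag{3}$$

*Proof.* Every query except the last lowers one coordinate, either by $\varepsilon_t$ or to its lower bound. This gives the count. Coordinates outside $Y_t$ are never lowered, and the last answer $x$ has $\pi_t(x)=\underline v_x$. Hence (1) holds.

The vector $w$ stays in $D_t$ and only decreases, which gives the first three claims in (3). After the final witness for $x$ is stored, coordinate $x$ is lowered at most once. This gives the fourth. ∎

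### 3.3 Surrogate Mechanism

Now let Assumption 2 hold, and let $A$ be a competitive algorithm with a random seed $\rho$ that is drawn once. Suppose for the moment that the classes $D_t$ are finite.

In round $t$, the algorithm has been fed $w_1,\dots,w_{t-1}$ and has chosen $a_1,\dots,a_{t-1}$. Let $a_t(w)$ be its next choice on input $w\in D_t$. Define the expected cost, the expected gain and the price of $w$ by
$$
\begin{aligned}
C_t(w)&=\mathbb E_\rho\,c_t\big(a_t(w)\mid a_1,\dots,a_{t-1}\big),\\
G_t(w)&=\mathbb E_\rho\,w(a_t(w))-C_t(w),\\
P_t(w)&=C_t(w)+\tfrac12G_t(w)^+ .
\end{aligned}
$$
In these expectations the surrogates $w_1,\dots,w_{t-1}$ are fixed, but we do not condition on $a_1,\dots,a_{t-1}$. The cost $C_t(w)$ is finite because $A$ is competitive on $(w_1,\dots,w_{t-1},w)$.

> **Algorithm 2: Surrogate Mechanism $\mathsf{SM}_A$ (round $t$)**
>
> 1. On report $v_t$, find $w^*\in D_t$ maximizing $\mathbb E_\rho\,v_t(a_t(w))-P_t(w)$, with a fixed tie rule. Call the maximum $u_t$.
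> 2. Toss a fair coin.
> 3. If it shows heads and $u_t\ge0$, allocate $a_t(w^*)$, charge $P_t(w^*)$, and feed $w_t=w^*$ to $A$.
> 4. Otherwise allocate nothing, charge nothing, and feed $w_t=v_t$ to $A$.

The surrogates depend on the reports and the coins, but not on $\rho$. This is what lets us apply a guarantee that holds only for fixed instances.

## 4 Main Results and Techniques

### 4.1 A Lossless Reduction

**Theorem 1.** *Let a setup satisfy Assumption 1, with an arbitrary cost. If some deterministic algorithm $A$ is $(\alpha,\beta)$-competitive, then some deterministic posted price mechanism is $(\alpha,\beta)$-competitive. If the intervals are bounded, the explicit mechanism $\mathsf{PM}_A$ is $(\alpha,\beta+\varepsilon)$-competitive.*

*Proof.* We prove the second statement here. The first follows by a limiting argument, given in Appendix A.

Consider any sequence of choices $x_t\in Y_t$, and let $w=(w_1,\dots,w_n)$ be the resulting surrogates. By (3), $w$ is an arrival instance on which $A$ outputs exactly $x$. Moreover $w\ge\pi$ and $\sum_t\varepsilon_t\le\varepsilon$, so
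$$W(\pi,x)\ \ge\ W(w,x)-\varepsilon\ \ge\ \frac{\mathrm{OPT}(w)}{\alpha}-\beta-\varepsilon\ \ge\ \frac{\mathrm{OPT}(\pi)}{\alpha}-\beta-\varepsilon. \tag{4}$$
Proposition 1 completes the proof. ∎

The mechanism $\mathsf{PM}_A$ never sees a true valuation, and it needs to know neither $f$ nor $\alpha$. Its number of queries is polynomial in $t$, $|X_t|$ and $\max_x\bar v_x/\varepsilon$.

### 4.2 A Reduction for All Algorithms and Valuation Classes

**Theorem 2.** *Let a setup satisfy Assumption 2, with arbitrary valuation classes. If some randomized algorithm $A$ is $(\alpha,\beta)$-competitive, then some mechanism is truthful in expectation and $(4\alpha,\beta/2)$-competitive. If $A$ is deterministic, the mechanism is universally truthful.*

*Proof.* We show that $\mathsf{SM}_A$ has these properties when the classes are finite. Appendix B removes this restriction.

(**Incentives**) Fix the coins and the earlier reports. The law of $a_t(w)$ and the price $P_t(w)$ then do not depend on the report of agent $t$. On tails, her report does not affect her outcome. On heads, a truthful report gives her the best of these priced lotteries and the null option. This proves truthfulness in expectation. If $A$ is deterministic, each lottery is a single option, so truthfulness holds for every coin sequence.

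(**Real versus Simulated Welfare**) We claim that
$$\mathbb E\,W(v,x)\ge\tfrac12\,\mathbb E\,W(w,a). \tag{5}$$
Condition on the coins before round $t$, and compare the expected contributions of that round, namely value minus marginal cost. Since $v_t$ is a candidate in Step 1,
$$u_t\ge G_t(v_t)-\tfrac12G_t(v_t)^+ .$$

If $u_t<0$, then $G_t(v_t)<0$. The simulated contribution is $G_t(v_t)$ and the real one is zero.

If $u_t\ge0$, then $u_t\ge\frac12G_t(v_t)^+$. The simulated contribution is $\frac12\big(G_t(v_t)+G_t(w^*)\big)$. Every earlier real option $x_i$ equals $a_i$ or $0$, so by Assumption 2 the real marginal cost is at most the simulated one. The real contribution is therefore at least
$$\tfrac12\Big(\mathbb E_\rho\,v_t(a_t(w^*))-C_t(w^*)\Big)=\tfrac12\Big(u_t+\tfrac12G_t(w^*)^+\Big)\ge\tfrac14\big(G_t(v_t)+G_t(w^*)\big).$$
In both cases the real contribution is at least half the simulated one. Summing over $t$ proves (5).

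(**The Simulated Optimum**) Given all the coins, $w$ is a fixed arrival instance. Hence
$$\mathbb E\,W(w,a)\ge\mathbb E\,\mathrm{OPT}(w)/\alpha-\beta. \tag{6}$$
Let $x^*$ be optimal for $v$, and let $T$ be the set of rounds with tails. Write $x^*_T$ for $x^*$ with the options outside $T$ replaced by $0$. Since $w_t=v_t$ on $T$, we have $\mathrm{OPT}(w)\ge W(v,x^*_T)$.

Assumption 2 gives $f(x^*_T)+f(x^*_{T^c})\le f(x^*)$, and so $W(v,x^*_T)+W(v,x^*_{T^c})\ge\mathrm{OPT}(v)$. The sets $T$ and $T^c$ have the same distribution. Thus $\mathbb E\,\mathrm{OPT}(w)\ge\frac12\mathrm{OPT}(v)$, which together with (5) and (6) proves the theorem. ∎

### 4.3 Optimality of the Reductions

The proof of Theorem 2 loses a factor 2 twice. The next theorem, proved in Section 6, shows that the full loss is unavoidable.

**Theorem 3.** *For every $\varepsilon\in(0,1)$ there are a number $\alpha$ and two setups, both satisfying Assumption 2 with costs in $\{0,\infty\}$, such that:*

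1. *The first satisfies Assumption 1 and has an $\alpha$-competitive randomized algorithm.*
2. *The second has finite valuation classes and an $\alpha$-competitive deterministic algorithm.*
3. *In neither setup is there a $((4-\varepsilon)\alpha,\beta)$-competitive mechanism that is truthful in expectation, for any $\beta$.*

For randomized algorithms, Theorem 2 also cannot be strengthened to universal truthfulness with any constant factor. This is proved in Appendix C.

**Proposition 2.** *For every integer $R\ge2$, some setup satisfying Assumption 2 has a $6R$-competitive randomized algorithm, while every universally truthful mechanism has competitive ratio at least $R^2/6$.*

## 5 Generalizations of Theorem 1

### 5.1 Convex Costs and Small Requests

By Theorem 3, posted prices cannot always match randomized algorithms. They do so in the regime of convex costs and small requests studied in [12, 19], even when the cost is not separable.

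Suppose that there are $m$ resources or time slots, and that option $x$ uses a vector $r(x)\in\mathbb R^m_{\ge0}$, with $r(0)=0$. Let $f(x)=g(\sum_tr(x_t))$. Here $g(0)=0$, and $g$ is convex and $\Lambda$-Lipschitz in the Euclidean norm on $[0,1]^m$ and infinite elsewhere.

**Corollary 1.** *Let Assumption 1 hold, with $\|r(x)\|_1\le\Delta$ and $\bar v_x\le\bar p\,\|r(x)\|_1$ for all options. Suppose that $\eta=\sqrt{m(1+\bar p^2)\Delta}<1$. If some randomized algorithm is $\alpha$-competitive, then some deterministic posted price mechanism always obtains welfare at least*
$$(1-\eta)\,\mathrm{OPT}/\alpha-(1+\Lambda)\eta .$$

*Proof.* Let $A'$ run the given algorithm with probability $1-\eta$ and reject everyone otherwise. Put $z_t(x)=(r(x),v_t(x))\in\mathbb R^{m+1}$. Let $a_t$ be the choice of $A'$, and let $\bar z_t=\mathbb E\,z_t(a_t)$. This vector is determined by the input up to round $t$.

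Define a deterministic algorithm that chooses $x_t$ to minimize the Euclidean norm of
$$e_t=e_{t-1}+z_t(x_t)-\bar z_t,\qquad e_0=0 .$$
Comparing with the random choice $a_t$ gives
$$\|e_t\|^2\le\|e_{t-1}\|^2+\mathbb E\|z_t(a_t)\|^2\le\|e_{t-1}\|^2+(1+\bar p^2)\Delta\,\mathbb E\|r(a_t)\|_1 .$$
The expected load of $A'$ is at most $1-\eta$ in each coordinate. Hence $\|e_n\|\le\eta$, and the load of the deterministic algorithm lies in $[0,1]^m$.

By the Lipschitz bound and Jensen's inequality, its welfare is at least $\mathbb E\,W(v,a)-(1+\Lambda)\eta$. Since $\mathbb E\,W(v,a)\ge(1-\eta)\mathrm{OPT}/\alpha$, Theorem 1 gives the result. ∎

### 5.2 Values with Gaps

It is often assumed that each bundle has either value zero or a value in $[v_{\min},v_{\max}]$, and that the desired bundles are private. This violates Assumption 1. Under feasibility constraints and with values of finite precision, the descent then loses only an additive 1.

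**Proposition 3.** *Let Assumption 2 hold with costs in $\{0,\infty\}$. Suppose that each $D_t$ is a product $\prod_xV_x$ of finite sets containing $0$. Then a deterministic $(\alpha,\beta)$-competitive algorithm yields a deterministic $(\alpha+1,\beta)$-competitive posted price mechanism.*

*Proof.* Start from the largest valuation $w$. While $x=A(w)$ has $w(x)>0$, store $w^x\leftarrow w$ and lower $w(x)$ to the next element of $V_x$. Let $\pi$ be the final vector.

Offer each option $x$ that was lowered at price $\pi(x)+\eta$, where $\eta>0$ is smaller than all gaps in the sets $V_x$. Feed $w_t=w^x$ to $A$ if the agent buys $x$, and $w_t=\pi$ if she leaves.

If she leaves, then $v_t\le\pi$, and $A$ chooses an option of surrogate value zero. If she buys $x$, then $v_t(x)>\pi(x)$, and hence $v_t(x)\ge w^x(x)$. Moreover, every option $x'$ then satisfies
$$v_t(x')-\pi(x')\le v_t(x)-\pi(x)\le v_t(x).$$
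In both cases the choice $a_t$ of $A$ satisfies
$$x_t\in\{a_t,0\},\qquad w_t(a_t)\le v_t(x_t),\qquad v_t\le w_t+v_t(x_t).$$
So the purchases are feasible, and their welfare $W$ satisfies $W\ge\mathrm{OPT}(w)/\alpha-\beta\ge(\mathrm{OPT}(v)-W)/\alpha-\beta$. Rearranging proves the claim. ∎

## 6 Proof of Theorem 3

### 6.1 Overview and Construction

In our setups, an agent's valuation tells an algorithm which options will cause no congestion. The agent slightly prefers the other options, so a truthful mechanism can rarely use this information. If it serves a fraction $\theta$ of the agents, congestion reduces the quality of service to about $1-\theta$. Its welfare per agent is then about $\theta(1-\theta)\le1/4$, whereas an algorithm obtains about 1.

Fix an integer $k\ge2$ and put
$$\delta=1/k,\qquad R=4k,\qquad K=Rk^2,\qquad s=Kk,\qquad N=sk .$$
Each round $t$ has a *key* $(\sigma_t,d_t)$, an ordered pair of distinct elements of $[N]$. The key is published with request $t+1$, after agent $t$ has been served. All key sequences are admissible. There are two kinds of non-null options.

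- A *premium* option is an element $j\in[N]$, and its value lies in $[0,R]$. Allocating $j=\sigma_t$ in round $t$ has no further effect. Allocating $j=d_t$ forbids all premium options for the next $K$ rounds. Allocating any other $j$ forbids them for the next $R-1$ rounds.

- An *ordinary* option is a pair $(S,\ell)$, where $S$ is an $s$-element subset of $[N]$ and $\ell$ is a quality. Its value lies in $[\ell,(1+\delta)\ell]$. Let $\theta_t=1$ if round $t$ allocates an ordinary option with $\sigma_t\notin S$, and $\theta_t=0$ otherwise. The congestion $y_t\in[0,1]$ evolves as
$$y_1=0,\qquad y_{t+1}=y_t+\delta(\theta_t-y_t). \tag{7}$$
Quality $\ell$ is allowed in round $t$ if and only if $\ell\le1+\delta-y_t$. The qualities in $X_t$ are the finitely many values that $1+\delta-y_t$ can take.

Allowed options have marginal cost $0$, and forbidden ones have marginal cost $\infty$. Deleting an earlier allocation can only relax these rules, so Assumption 2 holds.

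The first setup permits all valuations in the stated intervals. The second permits only the valuations $v^Q$, indexed by two-element sets $Q\subset[N]$, given by
$$v^Q(j)=R\cdot\mathbf 1[j\in Q],\qquad v^Q(S,\ell)=(1+\delta)\ell-\delta\ell\cdot\mathbf 1[S\cap Q\ne\emptyset].$$

### 6.2 The Algorithms

**Lemma 2.** *The second setup has an $R$-competitive deterministic algorithm, and the first has an $R/(1-\delta)$-competitive randomized algorithm.*

*Proof.* Fix an instance of length $n\ge1$, and let $M=\sum_{t<n}v_t(\sigma_t)/R$.

In a feasible allocation, the options $\sigma_t$ allocated in rounds $t<n$ contribute at most $RM$. Any two of the remaining premium allocations are at least $R$ rounds apart, so they contribute at most $R\lceil n/R\rceil\le n+R$. Ordinary options contribute at most $(1+\delta)^2n\le3n$. Since $R\delta=4$,
$$\mathrm{OPT}\le R\,(M+1+\delta n). \tag{8}$$

Let $S_t$ consist of the $s$ premium options that agent $t$ values most. Define
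$$\tau_t=\min_{j\in S_t}v_t(j)/R,\qquad H=|\{t<n:\sigma_t\in S_t\}| .$$
If $\sigma_t\notin S_t$, then $v_t(\sigma_t)\le R\tau_t$. Therefore
$$M\le H+\sum_{t\le n}\tau_t. \tag{9}$$

(**Deterministic Algorithm**) Let $A_0$ allocate $(S_t,1+\delta-y_t)$ in every round. Unrolling (7) gives $\sum_{t\le n}y_t\le\sum_{t<n}\theta_t=n-1-H$. Hence $A_0$ obtains at least
$$\sum_{t\le n}(1+\delta-y_t)\ge H+1+\delta n. \tag{10}$$
In the second setup $\tau_t=0$, because $s\ge3$. By (8)–(10), $A_0$ is $R$-competitive there.

(**Randomized Algorithm**) Let $A_1$ draw a uniform residue class modulo $R$. In rounds of this class, it allocates a uniformly random premium option from $S_t$ if premium options are allowed, and nothing otherwise. In all other rounds it copies $A_0$. This is feasible, since its congestion never exceeds that of $A_0$.

Condition on the class, and consider a round in it. Earlier bans of length $R-1$ have expired. A ban is therefore active only if the algorithm drew $d_i$ in one of the preceding $K$ rounds $i$, which has probability at most $K/s=\delta$. The expected welfare of $A_1$ is thus at least
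$$\Big(1-\frac1R\Big)(H+1+\delta n)+\sum_{t\le n}\frac{1-\delta}{R}\,R\tau_t\ \ge\ (1-\delta)(M+1+\delta n).$$
Comparing with (8) completes the proof. ∎

### 6.3 The Lower Bound for Truthful Mechanisms

**Lemma 3.** *Every allocation satisfies $\sum_{t\le n}\theta_t(1-y_t)\le n/4+\delta n/2+1/\delta$.*

*Proof.* Summing (7) and using $y_{n+1}\le1$ gives $\sum\theta_t\le\sum y_t+1/\delta$. Squaring (7) and summing gives
$$0\le y_{n+1}^2\le2\delta\sum(\theta_ty_t-y_t^2)+\delta^2n ,$$
so $\sum\theta_ty_t\ge\sum y_t^2-\delta n/2$. Subtract the second bound from the first, and use $y_t-y_t^2\le1/4$. ∎

**Lemma 4.** *In either setup, every $(\alpha',\beta)$-competitive mechanism that is truthful in expectation has $\alpha'\ge4R/(1+40\delta)$.*

*Proof.* Draw $n$ keys independently and uniformly. Give agent $t$ the valuation $v^{Q_t}$, where $Q_t=\{\sigma_t,d_t\}$. Allocating $\sigma_t$ in every round is feasible, so $\mathrm{OPT}\ge Rn$. The mechanism is almost surely feasible because it is competitive. We bound its expected welfare in three parts.

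(**Premium Options**) Let $J$ be the expected number of rounds in which $x_t$ is a premium option belonging to $Q_t$. Premium options contribute $RJ$.

When $x_t$ is chosen, the order of the two elements of $Q_t$ is still uniformly random. So the expected number of rounds with $x_t=d_t$ is $J/2$. Such rounds are more than $K$ apart, and hence
$$J\le2(n/K+1). \tag{11}$$

(**Ordinary Options Meeting $Q_t$**) Condition on the earlier keys, which fix the requests and the earlier reports. Let $\mu_Q$ be the law of $x_t$ and $p_Q$ the expected payment when agent $t$ reports $v^Q$. Truthfulness gives, for all $Q$ and $Q'$,
$$\mathbb E_{\mu_Q}v^Q-p_Q\ge\mathbb E_{\mu_{Q'}}v^Q-p_{Q'} .$$
Average over independent uniform $Q$ and $Q'$, so that the payments cancel. Writing $\tilde v$ for the average of all the $v^Q$, we obtain
$$\mathbb E\big[(v^{Q_t}-\tilde v)(x_t)\big]\ge0. \tag{12}$$

For a premium option, $(v^Q-\tilde v)(j)\le R\cdot\mathbf 1[j\in Q]$. A uniform $Q$ meets a fixed $S$ with probability at most $2s/N=2\delta$. Since $\ell\le2$, it follows that
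$$(v^Q-\tilde v)(S,\ell)\le4\delta^2-\delta\ell\cdot\mathbf 1[S\cap Q\neq\emptyset].$$
An ordinary option that meets $Q_t$ has value exactly $\ell$. Summing (12) over $t$ therefore shows that these options contribute at most $4\delta n+RJ/\delta$.

(**Ordinary Options Missing $Q_t$**) Such an option has $\theta_t=1$ and value at most $(1+\delta)(1+\delta-y_t)$. By Lemma 3, these options contribute at most
$$(1+\delta)\big(n/4+3\delta n/2+1/\delta\big).$$

By (11) and $K=Rk^2$, we have $RJ+RJ/\delta\le3\delta n+3Rk$. Adding the three parts and using $\delta\le1/2$, the expected welfare is at most $(\frac14+10\delta)n+C$, where $C$ does not depend on $n$. Letting $n\to\infty$ gives $R/\alpha'\le\frac14+10\delta$. ∎

Take $\alpha=R/(1-\delta)$. Lemma 2 gives the first two claims of Theorem 3. Lemma 4 gives $\alpha'\ge4\alpha(1-\delta)/(1+40\delta)$, which exceeds $(4-\varepsilon)\alpha$ for large $k$. This proves Theorem 3. ∎

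## 7 Conclusion and Future Work

We have shown that truthful welfare maximization with adversarially arriving agents reduces to online algorithm design. The reduction is lossless for deterministic algorithms with interval valuations. Under increasing marginal costs, the worst-case loss in each of the other three cases is exactly 4.

Three questions remain. The setups in Theorem 3 are artificial, and the loss may be smaller in ordinary combinatorial auctions. The surrogate mechanism optimizes over the whole valuation class, so it would be useful to know for which classes it can be made efficient. Finally, our menus price bundles, and we do not know in general when item prices suffice.

## A Remaining Proof of Theorem 1

Let $\mathsf{PM}^k$ be Algorithm 1 with $\varepsilon=1/k$ and with each $\bar v_x$ replaced by $\min\{\bar v_x,\underline v_x+k\}$. Its witnesses still lie in the classes $D_t$. So (4) holds along every sequence of choices from its menus.

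Fix a nonprincipal ultrafilter on the positive integers. We say that a property holds for *most* $k$ if it holds on a set in the ultrafilter.

For each history of requests and choices, let $(Y^k,\pi^k)$ be the next menu of $\mathsf{PM}^k$. It may be defined arbitrarily if some earlier choice was not on the menu of $\mathsf{PM}^k$. Since $X_t$ is finite, one set $Y$ equals $Y^k$ for most $k$. Let $\pi\in[0,\infty]^{X_t}$ be the limit of $\pi^k$ along the ultrafilter. The limit mechanism posts $(Y,\pi)$.

Run this mechanism on an instance $v$ of length $n$. We claim, by induction on $t$, that the choices so far lie on the menus of $\mathsf{PM}^k$ for most $k$. If this holds before round $t$, then both conditions in (1) pass to the limit, with the original upper bounds. So agent $t$ chooses some $x_t\in Y_t$ of finite price, and (2) holds. This also completes the induction step.

Fix $\eta>0$. For most $k$, simultaneously for all $t\le n$,
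$$v_t\le\pi^k_t+u_t+\eta,\qquad \pi^k_t(x_t)\le\pi_t(x_t)+\eta .$$
Applying (4) to $\mathsf{PM}^k$ gives
$$W(v,x)\ \ge\ W(\pi^k,x)+\sum_tu_t-n\eta\ \ge\ \frac{\mathrm{OPT}(v)}{\alpha}-\beta-\frac1k-2n\eta .$$
Since $k$ can be arbitrarily large and $\eta$ arbitrarily small, the limit mechanism is $(\alpha,\beta)$-competitive. ∎

## B Remaining Proof of Theorem 2

We describe a mechanism by two objects for each arrival instance of length $n$: a distribution on $X_1\times\dots\times X_n$, and an expected payment in $[0,\max_xv_n(x)]$ for the last agent. These descriptions form a product of compact sets, which is compact by Tychonoff's theorem. We impose the following conditions.

- The distribution for each instance extends the one for its prefix.
- The last agent has nonnegative expected utility, and gains nothing from any given alternative report.
- Allocations of infinite cost have probability zero, and the expected welfare is at least $\mathrm{OPT}/(4\alpha)-\beta/2$.

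Each condition is closed and involves at most two instances. Any finite collection of conditions therefore involves only finitely many valuations. Restrict every class to a nonempty finite subset containing the relevant ones. The algorithm $A$ remains competitive, so $\mathsf{SM}_A$ satisfies this collection. Its prices are nonnegative and its expected utilities are nonnegative, so its expected payments lie in the stated range.

By compactness, one description satisfies all the conditions. It is implemented online by sampling $x_n$ conditionally on $x_1,\dots,x_{n-1}$ and charging the prescribed payment.

If $A$ is deterministic, index the coordinates instead by an instance together with a sequence of $n$ fair coins. Each coordinate records the last agent's option and payment. Impose the incentive conditions for every coin sequence, and the welfare condition on the average over coin sequences. Each condition is again closed and involves finitely many coordinates, so the same argument gives a universally truthful mechanism. ∎

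## C Proof of Proposition 2

Let $k=R^2$, and allow at most $k$ rounds. The non-null options are the cells of a $k\times k$ grid, two *bets* and a *jackpot*. A *transversal* is a set containing one cell from each row.

The key of round $t$ consists of a transversal $T_t$ and a bet $b_t$, and is published with the next request. An option allocated in round $t$ is *fatal* if it is a cell of $T_t$, the bet other than $b_t$, or the jackpot. Nothing may be allocated after a fatal option, and there are no other costs. Assumption 2 holds.

Every valuation gives the jackpot value $R$. The *row valuation* $v^i$ gives value $1$ to the cells of row $i$ and value $R$ to both bets. The *transversal valuation* $v^T$ gives value $2$ to the cells of $T$. All other values are zero.

(**Algorithm**) With probability $1/2$, give the jackpot to the first agent and stop. Otherwise, give each agent with a row valuation a uniformly random cell of her row, until a fatal option occurs, and give the other agents nothing. In the second case, no fatal option occurs before the last round with probability at least $(1-1/k)^{k-1}>1/3$.

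If there are $h$ agents with row valuations, the expected welfare is thus at least $R/2+h/6$. On the other hand,
$$\mathrm{OPT}\le Rh+2k+R\le6R\,(R/2+h/6).$$

(**Mechanisms**) Draw $k$ keys independently and uniformly. In each round, independently, the agent has valuation $v^{T_t}$ with probability $1/2$, and otherwise a uniformly random row valuation. Giving the bet $b_t$ to every agent with a row valuation shows that $\mathbb E\,\mathrm{OPT}\ge Rk/2$.

Fix a feasible deterministic truthful mechanism, and condition on the history before round $t$. Let $\varphi$ be the probability that round $t$ allocates a fatal option. Let $\lambda$ be the fraction of rows $i$ for which the report $v^i$ receives a cell $x^i$ of row $i$.

Suppose that a transversal $T$ contains such a cell $x^i$, and that the report $v^T$ receives $x$. Adding the two incentive constraints between $v^T$ and $v^i$ gives
$$v^T(x)-v^i(x)\ge v^T(x^i)-v^i(x^i)=1 .$$
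This forces $x\in T$. A uniform transversal contains one of the cells $x^i$ with probability $1-(1-1/k)^{\lambda k}\ge\lambda/2$. Hence $\varphi\ge\lambda/4$.

Cells given to agents with row valuations contribute $\lambda/2\le2\varphi$ in expectation. Every other allocation of positive value is worth at most $R$ and is fatal with conditional probability at least $1/2$. These allocations contribute at most $2R\varphi$.

At most one round is fatal, so the total expected welfare is at most $2R+2\le3R$. The same bound holds for every distribution over such mechanisms. The competitive ratio of a universally truthful mechanism is therefore at least $(Rk/2)/(3R)=R^2/6$. ∎
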